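\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mul}{mul}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ag}{\hat{\mathfrak{g}}}
\newcommand{\ah}{\hat{\mathfrak{h}}}
\newcommand{\asl}{\hat{\mathfrak{sl}}_N}
\newcommand{\agl}{\hat{\mathfrak{gl}}_N}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

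\title{Heisenberg Subalgebra of Affine Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We construct a Heisenberg subalgebra in the Yangian of every untwisted affine Lie algebra other than $\hat{\mathfrak{sl}}_2$, and compute its level. When the level is nonzero, this subalgebra is the full centralizer of the affine Lie algebra. In type A it lifts the diagonal Heisenberg algebra of $\agl$ through the evaluation map. The method also proves the PBW theorem for all these Yangians.
\end{abstract}

\section{Introduction}

Our aim is to find a Heisenberg algebra inside the affine Yangian itself, in any untwisted type, and to determine how it acts on the whole Yangian.

The affine Yangian $Y(\asl)$ depends on two parameters $\ve_1,\ve_2$. Guay \cite{Gu} found an evaluation map from it to a completion of $U(\agl)$, which exists when the central element satisfies $(\ve_1+\ve_2)c=N\ve_2$; see \cite{Ko2}. Kodera \cite[Theorem~4.18]{Ko1} proved that the image contains $U(\agl)$ if $\ve_2\ne0$. He used the braid group action to produce preimages $a_m$ of the Heisenberg generators $\one(m)$. He asked whether the $a_m$ satisfy the Heisenberg relations, and posed the problem of constructing a Heisenberg subalgebra of the Yangian \cite[Remark~4.21]{Ko1}.

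Kodera's theorem was later extended to affine super Yangians \cite{Ue}, and the evaluation map was generalized to maps to rectangular $W$-algebras; see \cite{KU}. These results concern images of the Yangian. The work closest to ours is that of Gaiotto--Rap\v{c}\'ak--Zhou \cite{GRZ}. After inverting $\ve_1\ve_2$, they identify $Y(\asl)$ with an algebra of modes of the matrix extended $\mathcal W_\infty$-algebra. Hence we regard the existence of Heisenberg and Virasoro subalgebras as known in type A when $\ve_1\ve_2\neq0$. In simply laced types such operators are suggested by geometry \cite{Gr,Leh,MO,Na}. The constructions of \cite{GRZ,Ko1} depend on the identity matrix of $\mathfrak{gl}_N$, and we know of no earlier construction in the Yangian of a general type.

Let $\g$ be any simple Lie algebra of rank at least two, with $\ve_1=\ve_2$ outside type A. We give a closed formula for elements $b_m$ $(m\in\Z)$ of $Y(\ag)$. They commute with $\ag$, are fixed by the braid group, and are primitive for the coproduct. Our main result, Theorem~\ref{thm:main}, computes their adjoint action on $Y(\ag)$. In particular it gives
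\[
[b_m,b_n]=-\nu\,\ve_1\ve_2\,m\,\delta_{m+n,0}\,c
\]
for an explicit positive rational number $\nu$. In simply laced types $\nu$ is the order of the corresponding finite subgroup of $SL_2(\C)$. No completion is used, no parameter is inverted, and no condition is imposed on $c$.

For $\ve_1\ve_2\ne0$ we show that $c$ and the $b_m$ generate the centralizer of $\ag$, and that the center of $Y(\ag)$ is $\C[c,b_0]$ (Theorem~\ref{thm:centralizer}). The proof produces a Virasoro subalgebra as well. In type A we have $\ev(b_m)=\ve_2\one(m)$ for $m\neq0$. This strengthens Kodera's theorem to a splitting of the evaluation map over $U(\agl)$, and answers his question affirmatively (Theorem~\ref{thm:ev}).

The main tool is a family of derivations $D_m$ of $Y(\ag)$ which quantize the vector fields $t^m\partial/\partial u$ on $\g[u,t^{\pm1}]$. The derivation $D_0$ generates the usual shift automorphisms. The whole family reduces questions about $Y(\ag)$ to questions about $U(\ag)$. In this way we get a short proof of the PBW theorem (Theorem~\ref{thm:PBW}). The published proofs known to us \cite{Gu,GRW,YZ} are for simply laced types, and the general statement is recorded as a conjecture in \cite[Section~2.2]{GRW}.

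The paper is arranged as follows. Section~\ref{sec:Y} collects the definitions and the known results that we use. In Section~\ref{sec:D} we construct $b_m$ and $D_m$ and prove the PBW theorem. Section~\ref{sec:H} contains the main theorem and the description of the centralizers. Section~\ref{sec:ev} treats the evaluation map. In Appendix~\ref{app} we check that $U(\ag)$ embeds in $Y(\ag)$.

\section{Affine Yangian}\label{sec:Y}

\subsection{Definition}

Let $\g$ be a complex simple Lie algebra of rank $\ell\ge2$, with Cartan subalgebra $\h$ and Weyl group $W$. Normalize the invariant form so that long roots have square length $2$, and fix an orthonormal basis $\xi_1,\dots,\xi_\ell$ of $\h$. Put $\ag=\g[t^{\pm1}]\oplus\C c$, $\ah=\h\oplus\C c$, $U=U(\ag)$ and $x(n)=x\otimes t^n$.

Let $\alpha_i$ $(i\in I=\{0,\dots,\ell\})$ be the simple roots of $\ag$, let $(a_{ij})$ be the Cartan matrix, and let $\delta=\sum_i n_i\alpha_i$ be the null root. Choose root vectors $x_\alpha\in\g$ with $(x_\alpha,x_{-\alpha})=1$, and put $x_{\alpha+n\delta}=x_\alpha(n)$. Set $x_i^\pm=x_{\pm\alpha_i}$ and $h_i=[x_i^+,x_i^-]$, so that $c=\sum_i n_ih_i$.

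Fix $\ve_1,\ve_2\in\C$, not both zero, and put $\hbar=\ve_1+\ve_2$ and $\ve=(\ve_1-\ve_2)/2$. If $\g=\mathfrak{sl}_N$, we identify $I$ with $\Z/N\Z$ and put $m_{ij}=\delta_{j,i-1}-\delta_{j,i+1}$. In the other types we require $\ve_1=\ve_2$ and put $m_{ij}=0$. We write $\{x,y\}=xy+yx$.

\begin{dfn}
The affine Yangian $Y=Y(\ag)$ has generators $x_{i,r}^\pm,h_{i,r}$ $(i\in I,\ r\ge0)$ and relations
\begin{gather}
[h_{i,r},h_{j,s}]=0,\qquad [x_{i,r}^+,x_{j,s}^-]=\delta_{ij}h_{i,r+s},\qquad [h_{i,0},x_{j,s}^\pm]=\pm(\alpha_i,\alpha_j)x_{j,s}^\pm,\label{Y1}\\
[h_{i,r+1},x_{j,s}^\pm]-[h_{i,r},x_{j,s+1}^\pm]=\pm(\alpha_i,\alpha_j)\tfrac\hbar2\{h_{i,r},x_{j,s}^\pm\}-\ve m_{ij}[h_{i,r},x_{j,s}^\pm],\label{Y2}\\
[x_{i,r+1}^\pm,x_{j,s}^\pm]-[x_{i,r}^\pm,x_{j,s+1}^\pm]=\pm(\alpha_i,\alpha_j)\tfrac\hbar2\{x_{i,r}^\pm,x_{j,s}^\pm\}-\ve m_{ij}[x_{i,r}^\pm,x_{j,s}^\pm],\label{Y3}\\
\sum_{w\in\mathfrak S_{1-a_{ij}}}\ad x_{i,r_{w(1)}}^\pm\cdots\ad x_{i,r_{w(1-a_{ij})}}^\pm(x_{j,s}^\pm)=0\qquad(i\ne j).\label{Y4}
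\end{gather}
\end{dfn}

The algebra $Y$ is graded by the root lattice of $\ag$, and the word \emph{weight} refers to this grading. Giving $x_{i,r}^\pm$ and $h_{i,r}$ \emph{degree} $r$ defines a filtration $Y_{\le r}$.

\begin{thm}[{\cite[Theorem~2.13 and Section~7]{GNW}; see also \cite[Section~2.1]{Ko2}}]\label{thm:min}
The algebra $Y$ is presented by the generators of degree $0$ and $1$ and the following relations: the relations \eqref{Y1}--\eqref{Y3} of degree at most one, the relations \eqref{Y4} of degree zero, and $[h_{i,1},h_{j,1}]=0$.
\end{thm}

\begin{prop}\label{prop:inj}
The homomorphism $U\to Y$ given by $x_i^\pm\mapsto x_{i,0}^\pm$, $h_i\mapsto h_{i,0}$ is injective.
\end{prop}

In simply laced types this is contained in \cite{Gu,GRW}. Appendix~\ref{app} gives a proof for all types and parameters. From now on we identify $U$ with $Y_{\le0}$.

Define $\tilde h_{i,r}$ by $\sum_r\tilde h_{i,r}z^{-r-1}=\hbar^{-1}\log\big(1+\hbar\sum_rh_{i,r}z^{-r-1}\big)$, whose coefficients are polynomial in $\hbar$. Then $\tilde h_{i,r}-h_{i,r}\in Y_{\le r-1}$ and $\tilde h_{i,1}=h_{i,1}-\frac\hbar2h_i^2$. Let $\sigma$ denote the shift $x_{j,s}^\pm\mapsto x_{j,s+1}^\pm$. Given that the $h_{i,r}$ commute, \eqref{Y2} and the last relation in \eqref{Y1} are together equivalent to
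\begin{equation}\label{eq:log}
[\tilde h_{i,r},x_{j,s}^\pm]=\pm P_{ij}^r(\sigma)x_{j,s}^\pm,\qquad P_{ij}^r(\sigma)=\int_{-(\alpha_i,\alpha_j)/2}^{(\alpha_i,\alpha_j)/2}(\sigma-\ve m_{ij}+\hbar y)^r\,dy.
\end{equation}
This is Levendorskii's formula \cite{Le1}, with $\sigma$ replaced by $\sigma-\ve m_{ij}$. Let $\tau\colon\ah\to Y$ be the linear map with $\tau(h_i)=\tilde h_{i,1}$. By \eqref{eq:log}, $U$ and $\tau(\ah)$ generate $Y$. Moreover $Y_{\le r}$ is spanned by the words in generators of degree $0$ and $1$ which have at most $r$ letters of degree $1$.

Put
\[
\nu=\frac16\sum_{i,j\in I}n_in_j(\alpha_i,\alpha_j)^3,\qquad \kappa=-\nu\ve_1\ve_2 .
\]
The values of $\nu$ are read off from the affine Dynkin diagrams:
\[
\begin{array}{c|ccccccccc}
\g&A_\ell&B_\ell&C_\ell&D_\ell&E_6&E_7&E_8&F_4&G_2\\\hline
\nu&\ell+1&4\ell-6&(\ell+2)/2&4\ell-8&24&48&120&15&40/9
\end{array}
\]
Thus $\kappa$ vanishes only in type A with $\ve_1\ve_2=0$.

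We will use the elements $C_r=\sum_in_i\tilde h_{i,r}$. Their role, in particular that of $C_3$ as a substitute for $\tau$ of the degree operator, was noticed by Appel--Gautam--Wendlandt \cite{AGW}.

\begin{lem}\label{lem:C}
The element $C_1=\tau(c)$ is central. With $\mu_j=\frac{\ve_1\ve_2}3\sum_in_i(\alpha_i,\alpha_j)^3$ we have
\[
[C_2,x_{j,s}^\pm]=\pm\mu_jx_{j,s}^\pm,\qquad[C_3,x_{j,s}^\pm]=\pm3\mu_jx_{j,s+1}^\pm,\qquad\sum_jn_j\mu_j=-2\kappa .
\]
\end{lem}

\begin{proof}
Sum \eqref{eq:log} over $i$ and use $\sum_in_i(\alpha_i,\alpha_j)=0$. The odd powers of $\ve$ cancel. For $r=1,2,3$ the sum $\sum_in_iP_{ij}^r(\sigma)$ is therefore $0$, $\mu$, $3\mu\sigma$ respectively, where
\[
\mu=\sum_in_i\Big(\tfrac{\hbar^2}{12}(\alpha_i,\alpha_j)^3+\ve^2m_{ij}^2(\alpha_i,\alpha_j)\Big).
\]
In type A this is $\hbar^2/2-2\ve^2=2\ve_1\ve_2=\mu_j$. In the other types $\mu=\mu_j$ because $\hbar^2=4\ve_1\ve_2$.
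\end{proof}

\subsection{Classical limit}

Let $R=\C[u,t^{\pm1}]$, and let $\s=(\g\otimes R)\oplus\Omega^1_R/dR$ be the Lie algebra in which $\Omega_R^1/dR$ is central and
\[
[x\otimes f,y\otimes g]=[x,y]\otimes fg+(x,y)\,g\,df .
\]
Put $z_{r,n}=u^rt^{n-1}dt$ and $c=z_{0,0}$. Then $z_{0,n}=\delta_{n,0}c$, and $c$ and the $z_{r,n}$ $(r\ge1,\ n\in\Z)$ form a basis of $\Omega^1_R/dR$. The degree in $u$ gives a grading $\s=\bigoplus_{r\ge0}\s_r$ with $\s_0=\ag$. Set $X_{i,r}^\pm=x_i^\pm u^r$ and $H_{i,r}=[X_{i,0}^+,X_{i,r}^-]$. We have $\sum_in_iH_{i,r}=z_{r,0}$.

\begin{thm}[{\cite{MRY}, \cite[Definition~2.5 and Section~4]{GRW}}]\label{thm:MRY}
The Lie algebra $\s$ is presented by the generators $X_{i,r}^\pm,H_{i,r}$ and the relations
\begin{gather*}
[H_{i,r},H_{j,s}]=0,\qquad[H_{i,r},X_{j,s}^\pm]=\pm(\alpha_i,\alpha_j)X_{j,r+s}^\pm,\qquad[X_{i,r}^+,X_{j,s}^-]=\delta_{ij}H_{i,r+s},\\
[X_{i,r+1}^\pm,X_{j,s}^\pm]=[X_{i,r}^\pm,X_{j,s+1}^\pm],\qquad(\ad X_{i,0}^\pm)^{1-a_{ij}}(X_{j,r}^\pm)=0\quad(i\ne j).
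\end{gather*}
\end{thm}

Hence there is a surjection of graded algebras $\pi\colon U(\s)\to\gr Y$ which matches the generators. We call the class of $X\in Y_{\le r}$ in $Y_{\le r}/Y_{\le r-1}$ its \emph{symbol}.

The vector field $t^m\partial/\partial u$ induces a derivation $\partial_m$ of $\s$, and hence of $U(\s)$:
\begin{equation}\label{eq:partial}
\partial_m(xu^rt^n)=r\,xu^{r-1}t^{n+m},\qquad\partial_m(z_{r,n})=r\,z_{r-1,n+m}.
\end{equation}

\subsection{Braid group action and coproduct}

The operators $T_i=\exp(\ad e_i)\exp(-\ad f_i)\exp(\ad e_i)$, where $e_i,f_i$ are the Chevalley generators proportional to $x_i^\pm$, give the braid group action on $Y$ studied in \cite{Ko1}. The same formula defines $T_i$ on any $\ag$-module on which $e_i$ and $f_i$ are locally nilpotent.

Write $\square(X)=X\otimes1+1\otimes X$. Let $\Omega=\sum_{\alpha>0}\sum_kx_{-\alpha}^{(k)}\otimes x_\alpha^{(k)}$ be the formal sum over dual bases of the root spaces of $\ag$. Removing the Cartan part from \cite[Lemma~4.2]{GNW} gives
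\begin{equation}\label{eq:Omega}
[\square(x_i^+),\Omega]=h_i\otimes x_i^+,\qquad[\square(x_i^-),\Omega]=-x_i^-\otimes h_i .
\end{equation}
The coproduct of \cite{Gu,GNW} is the algebra homomorphism from $Y$ to a completion of $Y\otimes Y$ such that
\begin{equation}\label{eq:Delta}
\Delta(x)=\square(x)\quad(x\in\ag),\qquad\Delta(\tau(h))=\square(\tau(h))-\hbar[1\otimes h,\Omega]\quad(h\in\ah).
\end{equation}

\section{Heisenberg generators and derivations}\label{sec:D}

\subsection{Definition of the generators}

For $m\ne0$, let $\Pi_m$ be the set of ordered pairs $(\beta,\gamma)$ of real roots of the same sign with $\beta+\gamma=m\delta$. This set is finite. For $h,h'\in\h$ put
\begin{gather*}
\Theta_m(h,h')=\sgn(m)\sum_{(\beta,\gamma)\in\Pi_m}\gamma(h)\gamma(h')\,x_\beta\otimes x_\gamma,\\
B_m(h,h')=[h(m),\tau(h')]-\tfrac\hbar2\mul\Theta_m(h,h'),
\end{gather*}
where $\mul(x\otimes y)=xy$. The tensor $\Theta_m(h,h')$ is symmetric in $h,h'$ and invariant under the flip of the two factors.

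\begin{dfn}
Put $b_0=C_1$. For $m\ne0$ put
\begin{equation}\label{eq:b}
b_m=\frac1{m\ell}\sum_{a=1}^\ell B_m(\xi_a,\xi_a)
=\frac1{m\ell}\sum_{a=1}^\ell[\xi_a(m),\tau(\xi_a)]-\frac\hbar{2|m|\ell}\sum_{(\beta,\gamma)\in\Pi_m}(\gamma,\gamma)\,x_\beta x_\gamma .
\end{equation}
\end{dfn}

In $\s$ we have
\begin{equation}\label{eq:hz}
[ht^m,h'u]=m(h,h')z_{1,m}\qquad(h,h'\in\h).
\end{equation}
Thus $b_m\in Y_{\le1}$ has weight $m\delta$ and symbol $\pi(z_{1,m})$ for every $m$.

\begin{lem}\label{lem:tel}
For $m\ne0$ we have $[\square(h(m)),[1\otimes h',\Omega]]=-\Theta_m(h,h')$.
\end{lem}

\begin{proof}
The left-hand side is the sum of $\gamma(h)\gamma(h')(x_{-\gamma}\otimes x_{\gamma+m\delta}-x_{m\delta-\gamma}\otimes x_\gamma)$ over the positive real roots $\gamma$. So for a real root $\gamma$, the term $\gamma(h)\gamma(h')x_{m\delta-\gamma}\otimes x_\gamma$ occurs once with sign $+$ if $\gamma-m\delta>0$, and once with sign $-$ if $\gamma>0$. The terms that do not cancel give $-\Theta_m(h,h')$.
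\end{proof}

\begin{prop}\label{prop:prim}
We have $\Delta(b_m)=\square(b_m)$ for all $m$.
\end{prop}

\begin{proof}
The case $m=0$ is \eqref{eq:Delta} for $h=c$. Let $m\ne0$ and $\Theta=\Theta_m(h,h')$. By \eqref{eq:Delta} and Lemma~\ref{lem:tel}, $\Delta-\square$ sends $[h(m),\tau(h')]$ to $\hbar\Theta$. It sends $\mul\Theta$ to $2\Theta$ by flip invariance. Hence it kills $B_m(h,h')$.
\end{proof}

\subsection{Commutation with the affine Lie algebra}

We use a variant of the operators $J(h_i)$, $J(x_i^\pm)$ of \cite[Section~3]{GNW}. They involve infinite sums, so we first construct a $\ag$-module which contains both them and $Y$.

Let $\widehat U$ be the span of the homogeneous elements of $\prod_{\lambda\in\ah^*}\operatorname{End}M(\lambda)$, where $M(\lambda)$ is the Verma module of $\ag$. It contains $U$ by Lemma~\ref{lem:Verma}. Put
\[
\widehat Y=(Y\oplus\widehat U)/\{(X,-X)\mid X\in U\}.
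\]
This is a $\ag$-module under the adjoint action. It is graded by weights, and $Y$ and $\widehat U$ both embed in it. We do not need a product on $\widehat Y$.

For $x\in\ag$ put $v(x)=\mul[1\otimes x,\Omega]\in\widehat U$. By \eqref{eq:Omega},
\[
[x_i^+,v(x)]=v([x_i^+,x])+h_i[x,x_i^+],\qquad[x_i^-,v(x)]=v([x_i^-,x])-x_i^-[x,h_i].
\]
Set $w_i^+=v(x_i^+)-h_ix_i^+$ and $w_i^-=v(x_i^-)$. Substituting $x=h\in\ah$ and $x=x_j^\pm$, we obtain
\begin{equation}\label{eq:w}
\begin{gathered}
{}[v(h),x_j^\pm]=\pm\alpha_j(h)w_j^\pm,\qquad[x_i^+,w_j^-]=[w_i^+,x_j^-]=\delta_{ij}\big(v(h_i)-h_i^2\big),\\
[w_i^\pm,x_j^\pm]-[x_i^\pm,w_j^\pm]=\mp(\alpha_i,\alpha_j)\{x_i^\pm,x_j^\pm\}.
\end{gathered}
\end{equation}
Define $J(h)=\tau(h)+\frac\hbar2v(h)$ and $J(x_i^\pm)=x_{i,1}^\pm+\frac\hbar2w_i^\pm$ in $\widehat Y$.

\begin{lem}\label{lem:J}
There is a $\ag$-module map $\bar J\colon\s_1\to\widehat Y/\ag$ which sends $H_{i,1}$ and $X_{i,1}^\pm$ to the classes of $J(h_i)$ and $J(x_i^\pm)$.
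\end{lem}

\begin{proof}
The presentation in Theorem~\ref{thm:MRY} is homogeneous. Hence the $\ag$-module $\s_1$ is presented by the generators and relations of degree one. The relations that give the action of $H_{i,0}$ hold because the weights agree. Adding $\hbar/2$ times \eqref{eq:w} to \eqref{eq:log}, \eqref{Y1} and \eqref{Y3}, we get, modulo $\ag$,
\begin{gather*}
[J(h),x_j^\pm]\equiv\pm\alpha_j(h)J(x_j^\pm),\qquad[x_i^+,J(x_j^-)]\equiv[J(x_i^+),x_j^-]\equiv\delta_{ij}J(h_i),\\
[J(x_i^\pm),x_j^\pm]\equiv[x_i^\pm,J(x_j^\pm)].
\end{gather*}
Here all terms containing $\ve$ lie in $\ag$. Finally, for $i\ne j$ choose $h\in\ah$ with $\alpha_i(h)=0$ and $\alpha_j(h)=1$, which is possible as $\ell\ge2$. Taking the bracket of $J(h)$ with $(\ad x_i^\pm)^{1-a_{ij}}(x_j^\pm)=0$ gives $(\ad x_i^\pm)^{1-a_{ij}}J(x_j^\pm)\equiv0$.
\end{proof}

\begin{prop}\label{prop:b}
Let $m\ne0$ and $h,h'\in\h$. Then
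\begin{enumerate}\itemsep=0pt
\item[\rm(i)] $B_m(h,h')-m(h,h')b_m\in\h(m)$;
\item[\rm(ii)] $[h(m),\tau(h')]=[h'(m),\tau(h)]$;
\item[\rm(iii)] $b_m$ commutes with $\ag$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{lem:tel} gives $B_m(h,h')=[h(m),J(h')]$ in $\widehat Y$. By \eqref{eq:hz}, its class modulo $\ag$ is $m(h,h')\bar J(z_{1,m})$. In particular $b_m$ has class $\bar J(z_{1,m})$. So the element in (i) lies in $\ag$. It has weight $m\delta$, which proves (i).

Let $E\subset\widehat Y$ be the preimage of $\bar J(\s_1)$. The $x_i^\pm$ are locally nilpotent on $\ag$ and on $\s_1$, hence on $E$, so the $T_i$ act on $E$. Let $i\ne0$, and let $s_i\in W$ be the simple reflection. The element $T_iJ(h')-J(s_ih')$ lies in $\ag$ and has weight zero, so it commutes with $\h(m)$. Therefore
\begin{equation}\label{eq:TB}
T_iB_m(h,h')=B_m(s_ih,s_ih'),\qquad T_ib_m=b_m\qquad(i\neq0).
\end{equation}
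By (i) and \eqref{eq:TB}, the difference $B_m(h,h')-B_m(h',h)$ defines a $W$-equivariant map $\bigwedge^2\h\to\h(m)\cong\h$. By Steinberg's theorem \cite[Theorem~5.1.4]{GP}, the $W$-modules $\bigwedge^k\h$ $(0\le k\le\ell)$ are irreducible and pairwise non-isomorphic. Hence this map is zero. Since $\Theta_m$ is symmetric, (ii) follows.

We prove (iii). As $z_{1,m}$ is central, we have $[\ag,b_m]\subset\ag$. So $\C b_m+\g(m)$ is a finite-dimensional $\g$-module. By complete reducibility, $b_m-h(m)$ commutes with $\g$ for some $h\in\h$. By \eqref{eq:TB}, $h$ is $W$-invariant, hence zero. Thus $b_m$ commutes with $\g$, and Schur's lemma gives scalars $\lambda_n$ with $[x(n),b_m]=\lambda_nx(n+m)$ for all $x\in\g$. For $n\ne0$, (i) gives $B_n(\xi_2,\xi_1)\in\h(n)$, and hence
\[
[\xi_2(n),B_m(\xi_1,\xi_1)]=[\xi_1(m),[\xi_2(n),J(\xi_1)]]\in[\h(m),\h(n)]\subset\C c .
\]
Using (i) again, we get $[\xi_2(n),b_m]\in\C c$. Therefore $\lambda_n=0$.
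\end{proof}

\subsection{Derivations}

\begin{prop}\label{prop:D}
For each $m\in\Z$ there is a unique derivation $D_m$ of $Y$ with
\[
D_m(U)=0,\qquad D_m\tau(h)=h(m)\quad(h\in\h),\qquad D_m\tau(c)=\delta_{m,0}c .
\]
It maps $Y_{\le r}$ to $Y_{\le r-1}$, and the induced derivation of $\gr Y$ satisfies $(\gr D_m)\circ\pi=\pi\circ\partial_m$. Moreover
\begin{equation}\label{eq:Db}
D_m(b_n)=\delta_{m+n,0}\,c .
\end{equation}
\end{prop}

\begin{proof}
Send the generators of degree zero to $0$, and send $x_{i,1}^\pm$ and $h_{i,1}$ to the elements $\partial_mX_{i,1}^\pm$ and $\partial_mH_{i,1}$ of $\ag$. This gives the stated values on $\tau(\ah)$. We check that the Leibniz rule respects the relations in Theorem~\ref{thm:min}.

There is nothing to check in degree zero. A relation of degree one is the sum of a Lie relation valid in $\s_1$ and a polynomial in the generators of degree zero. It is respected because $\partial_m$ is a derivation of $\s$ vanishing on $\s_0$.

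Given these, the remaining relations are equivalent to $[\tau(h),\tau(h')]=0$ for $h,h'\in\h\cup\{c\}$. If $h$ or $h'$ is $c$, the relation is respected since $\tau(c)$ and $c$ are central in $Y$. Otherwise we need $[h(m),\tau(h')]+[\tau(h),h'(m)]=0$. This is clear for $m=0$, and it is Proposition~\ref{prop:b}(ii) for $m\ne0$. Hence $D_m$ exists.

The description of $Y_{\le r}$ after \eqref{eq:log} shows that $D_m$ lowers the filtration. The identity $(\gr D_m)\circ\pi=\pi\circ\partial_m$ holds on the generators of degree $0$ and $1$, hence everywhere. For $n\ne0$, \eqref{eq:b} gives $D_mb_n=\frac1{n\ell}\sum_a[\xi_a(n),\xi_a(m)]=\delta_{m+n,0}c$. The case $n=0$ holds by definition.
\end{proof}

\subsection{PBW theorem}

Symmetrization identifies $U(\s)$ with the symmetric algebra $S(\s)$ as a graded vector space. It commutes with derivations of $\s$ and with multiplication by central elements of $\s$. We thus regard $X\in U(\s)$ as a polynomial in the variables $c$, $z_{r,n}$ $(r\ge1)$ and $xu^rt^n$, where $x$ runs over the $x_\alpha$ and the $\xi_a$.

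Call the variables $xu^rt^n$ $(r\ge1)$ and $z_{r,n}$ $(r\ge2)$ \emph{movable}. For fixed $X$ and large $m$, \eqref{eq:partial} shows that $\partial_m$ kills all the other variables occurring in $X$. Hence
\begin{equation}\label{eq:large}
\partial_mX=\sum_{y\ \text{movable}}\frac{\partial X}{\partial y}\,\partial_my\qquad(m\gg0).
\end{equation}
For the $y$ occurring in $X$, the elements $\partial_my$ in \eqref{eq:large} are nonzero multiples of distinct variables, none of which occurs in $X$. On polynomials without movable variables we have, for every $m$,
\begin{equation}\label{eq:small}
\partial_m=c\,\frac\partial{\partial z_{1,-m}} .
\end{equation}

\begin{lem}\label{lem:ker}
In $U(\s)$ we have $\bigcap_{m\ne0}\ker\partial_m=U[z_{1,0}]$ and $\bigcap_{m\in\Z}\ker\partial_m=U$.
\end{lem}

\begin{proof}
By \eqref{eq:large}, an element of either intersection contains no movable variable. Now apply \eqref{eq:small}.
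\end{proof}

\begin{thm}\label{thm:PBW}
The map $\pi\colon U(\s)\to\gr Y$ is an isomorphism.
\end{thm}

\begin{proof}
The kernel is graded, and it is stable under all $\partial_m$ by Proposition~\ref{prop:D}. Suppose it is nonzero, and take a nonzero homogeneous element of least degree in it. This element is killed by all $\partial_m$, so it lies in $U$ by Lemma~\ref{lem:ker}. This contradicts Proposition~\ref{prop:inj}.
\end{proof}

From now on symbols are regarded as elements of $U(\s)$.

\begin{cor}\label{cor:ker}
In $Y$ we have $\bigcap_{m\ne0}\ker D_m=U[b_0]$ and $\bigcap_{m\in\Z}\ker D_m=U$. The algebra $U[b_0]$ is a polynomial ring over $U$.
\end{cor}

\begin{proof}
The inclusions $\supset$ follow from \eqref{eq:Db}. For the converse, apply Lemma~\ref{lem:ker} to the symbol of an element, subtract an element of the right-hand side with the same symbol, and use induction on the degree. The last assertion holds because $b_0$ is central and has symbol $z_{1,0}$.
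\end{proof}

\section{Heisenberg subalgebra}\label{sec:H}

\subsection{Heisenberg relations}

We need some elementary facts on $U$.

\begin{lem}\label{lem:U}
Let $X\in U$.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] If $X$ commutes with $\h(k)$ for all $k\ne0$, then $X\in U(\ah)$.
\item[\rm(ii)] If $X$ commutes with $\ag$, then $X\in\C[c]$.
\item[\rm(iii)] If $[X,h(k)]=k\sum_nf_nh(n+k)$ for all $h\in\h$ and $k\in\Z$, with finitely many $f_n\in\C[c]$, then all $f_n$ vanish.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $X$ as an element of $S(\ag)$. Take $h$ regular and $k$ large. Then $\ad h(k)$ sends the real root vectors occurring in $X$ to nonzero multiples of distinct real root vectors not occurring in $X$, and it kills the other variables occurring in $X$. So every monomial of $[X,h(k)]$ contains a real root vector, which proves (iii).

In (i), the same observation shows that no real root vector occurs in $X$. On such polynomials $\ad\xi_a(k)$ acts as $kc\,\partial/\partial\xi_a(-k)$, and (i) follows. For (ii) we thus have $X\in S(\ah)$. Then $\ad x_\alpha(X)=-x_\alpha\sum_a\alpha(\xi_a)\,\partial X/\partial\xi_a$ vanishes for all roots $\alpha$ of $\g$, so $X\in\C[c]$.
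\end{proof}

\begin{thm}\label{thm:main}
The elements $b_m$ $(m\in\Z)$ commute with $\ag$, are fixed by all $T_i$, and satisfy $\Delta(b_m)=\square(b_m)$. Their adjoint action on $Y$ is
\begin{equation}\label{eq:ad}
\ad b_m=m\kappa D_m .
\end{equation}
In particular,
\[
[b_m,\tau(h)]=m\kappa\,h(m)\quad(h\in\h),\qquad[b_m,b_n]=m\kappa\,\delta_{m+n,0}\,c .
\]
The subalgebra of $Y$ generated by $\ag$ and the $b_m$ is the enveloping algebra of the Lie algebra $\ag\oplus\bigoplus_m\C b_m$.
\end{thm}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:C} and Propositions~\ref{prop:prim} and~\ref{prop:b}(iii). The identity \eqref{eq:ad} holds for $m=0$ since $b_0$ is central. Fix $m\ne0$ and put $\phi=\ad b_m$.

First we show $\phi(Y_{\le1})\subset U$. The derivation $\phi$ kills $U$. It commutes with every $D_n$, because $D_nb_m$ is central. For $X\in Y_{\le1}$ we have $D_nX\in U$, so $D_n\phi(X)=\phi(D_nX)=0$ for all $n$. Corollary~\ref{cor:ker} gives $\phi(X)\in U$.

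Next we show $\phi=pD_m$ for some $p\in\C[c]$. The element $\phi(b_k)\in U$ commutes with $\ag$ and has weight $(m+k)\delta$. By Lemma~\ref{lem:U}(ii), $\phi(b_k)=\delta_{m+k,0}\,q$ for some $q\in\C[c]$. Let $h,h'\in\h$ and $k\ne0$. By Proposition~\ref{prop:b}(i), $[h'(k),\tau(h)]\equiv k(h,h')b_k$ modulo $U$. Applying $\phi$, we get
\[
[h'(k),\phi(\tau(h))]=k(h,h')\delta_{m+k,0}\,q .
\]
So $c\,\phi(\tau(h))-q\,h(m)$ commutes with all $\h(k)$, $k\neq0$. Its weight is $m\delta\ne0$, and it therefore vanishes by Lemma~\ref{lem:U}(i). It follows that $q=cp$ with $p\in\C[c]$, and that $\phi(\tau(h))=p\,h(m)$. Both $\phi$ and $pD_m$ kill $U$ and $\tau(c)$, so $\phi=pD_m$.

Finally we determine $p$ by applying both sides to $C_2$. Since $b_m$ has weight $m\delta$, Lemma~\ref{lem:C} gives $\phi(C_2)=-[C_2,b_m]=2m\kappa b_m$, whose symbol is $2m\kappa z_{1,m}$. The symbol of $C_2$ is $z_{2,0}$, so that of $pD_m(C_2)$ is $2pz_{1,m}$. Theorem~\ref{thm:PBW} now gives $p=m\kappa$.

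This proves \eqref{eq:ad}, and the two commutators follow from Proposition~\ref{prop:D}. Ordered monomials in the $b_m$ and a basis of $\ag$ have linearly independent symbols, which gives the last assertion.
\end{proof}

\subsection{Virasoro generators}

The construction below parallels that of Lehn \cite{Leh}, who obtains Virasoro operators on Hilbert schemes by commuting Heisenberg operators with a tautological class.

\begin{prop}\label{prop:Vir}
Assume $\kappa\ne0$. There are elements $L_m\in Y_{\le2}$ $(m\in\Z)$ with symbols $z_{2,m}/2\kappa$, and an element $\mathsf c\in\C[c]$, such that $D_nL_m=\kappa^{-1}b_{m+n}$ and
\begin{gather*}
[L_m,x(n)]=-n\,x(m+n)\quad(x\in\g),\qquad[L_m,b_n]=-n\,b_{m+n},\\
[L_m,L_n]=(m-n)L_{m+n}+\frac{m^3-m}{12}\delta_{m+n,0}\,\mathsf c .
\end{gather*}
\end{prop}

\begin{proof}
Choose $\eta\in\h$ with $\alpha_j(\eta)=\mu_j$ for $j\ne0$. Then $\alpha_0(\eta)=\mu_0+2\kappa$. Put $G=\frac13C_3-\tau(\eta)$ and $L'_m=D_m(G)/2\kappa$. The element $L_m'$ has weight $m\delta$ and symbol $z_{2,m}/2\kappa$. Lemma~\ref{lem:C} gives $[G,x_j^\pm]\equiv\mp2\kappa\delta_{j,0}x_{0,1}^\pm$ modulo $U$. Applying $D_m$, we get $[L'_m,x_j^\pm]=\mp\delta_{j,0}x_0^\pm t^m$. Thus $\ad L'_m$ agrees on generators, and hence on $\ag$, with the derivation $x(n)\mapsto-n\,x(m+n)$, $c\mapsto0$.

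It follows that $D_nL'_m$ commutes with $\ag$. It has the same symbol as $\kappa^{-1}b_{m+n}$. By Lemma~\ref{lem:U}(ii),
\[
D_nL'_m=\kappa^{-1}b_{m+n}+\delta_{m+n,0}\,g_m\qquad\text{with }g_m\in\C[c].
\]
The character of $Y$ that sends all generators to zero kills $b_0$ and the image of every $D_n$. Hence $c$ divides $g_m$. Put $L_m=L'_m-(g_m/c)b_m$. Then $D_nL_m=\kappa^{-1}b_{m+n}$ by \eqref{eq:Db}, and $[L_m,b_n]=-n\,b_{m+n}$ by \eqref{eq:ad}.

The element $X_{m,n}=[L_m,L_n]-(m-n)L_{m+n}$ commutes with $\ag$, and
\[
\kappa D_kX_{m,n}=[b_{m+k},L_n]+[L_m,b_{n+k}]-(m-n)b_{m+n+k}=0
\]
for all $k$. By Corollary~\ref{cor:ker} and Lemma~\ref{lem:U}(ii), it lies in $\C[c]$, and it vanishes unless $m+n=0$. As usual for a $2$-cocycle on the Witt algebra, the Jacobi identity forces $X_{m,-m}$ to be a linear combination of $m^3$ and $m$. Adding a suitable element of $\C[c]$ to $L_0$ gives the stated form.
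\end{proof}

\subsection{Centralizers}

Let $\cH\subset Y$ be the subalgebra generated by $c$ and the $b_m$. By Theorem~\ref{thm:main}, the symbols of its elements span the polynomial ring $S=\C[c,z_{1,n}\mid n\in\Z]$.

\begin{thm}\label{thm:centralizer}
Assume $\ve_1\ve_2\ne0$. Then the centralizer of $\cH$ in $Y$ is $U[b_0]$, the centralizer of $\ag$ in $Y$ is $\cH$, and the center of $Y$ is $\C[c,b_0]$.
\end{thm}

\begin{proof}
The first assertion follows from \eqref{eq:ad} and Corollary~\ref{cor:ker}. The third follows from the first and Lemma~\ref{lem:U}(ii). For the second we use the following claim.

\emph{Let $r\ge1$, and let $X\in Y_{\le r}$ satisfy $D_mX\in\cH$ for all $m$. Then the symbol $\bar X$ of $X$ has the form $\sum_nf_nz_{2,n}+g$ with $f_n\in\C[c]$ and $g\in S$.}

Indeed, $\partial_m\bar X\in S$ for all $m$. In \eqref{eq:large}, the variable $\partial_my$ belongs to $S$ only if $y$ is some $z_{2,n}$. So no other movable variable occurs in $\bar X$, and $f_n=\partial\bar X/\partial z_{2,n}$ lies in $S$. Thus $\bar X=\sum_nf_nz_{2,n}+g$, where $g$ has no movable variable. For arbitrary $m$, the condition $\partial_m\bar X\in S$ now gives $\partial_mf_n=0$ and $\partial_mg\in S$. By \eqref{eq:small}, we get $f_n\in\C[c]$ and $\partial g/\partial z_{1,k}\in S$ for all $k$. Since $g$ is homogeneous of degree $r\geq1$ in the $z_{1,k}$, Euler's formula gives $g\in S$. This proves the claim.

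Suppose that $X\notin\cH$ commutes with $\ag$, and choose such an $X$ of least degree $r$. Then $r\ge1$ by Lemma~\ref{lem:U}(ii). Each $D_mX$ commutes with $\ag$ and has smaller degree, so it lies in $\cH$ and the claim applies. Subtracting an element of $\cH$, we may assume $g=0$. By minimality some $f_n$ is nonzero, and $r=2$.

The element $X'=X-2\kappa\sum_nf_nL_n$ lies in $Y_{\le1}$, and $D_mX'\in\cH$ by Proposition~\ref{prop:Vir}. The claim for $r=1$ gives $X'\in A+\cH$ for some $A\in U$. Then $A+2\kappa\sum_nf_nL_n$ commutes with $\ag$, so $[A,h(k)]=2\kappa k\sum_nf_nh(n+k)$ for all $h\in\h$ and $k\in\Z$. This contradicts Lemma~\ref{lem:U}(iii).
\end{proof}

\begin{rem}
The assumption $\ve_1\ve_2\ne0$ is needed. If $\ve_1\ve_2=0$, then \eqref{eq:ad} shows that the center of $Y(\asl)$ contains $\cH$, which is then a polynomial ring in infinitely many variables.
\end{rem}

\begin{rem}
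We have not computed the polynomial $\mathsf c$. Type $A_1^{(1)}$ and the twisted affine types are not treated in this paper.
\end{rem}

\section{Evaluation map}\label{sec:ev}

Let $\g=\mathfrak{sl}_N$ with $N\ge3$, and take the matrix units $E_{i,j}$ as root vectors. Fix $k\in\C$ with $\hbar k=N\ve_2$, and put $Y_k=Y/(c-k)$. Write $\one=\sum_iE_{i,i}$. Let $U_k(\agl)$ be the tensor product of $U/(c-k)$ and the Heisenberg algebra with relations
\[
[\one(m),\one(n)]=m\,\delta_{m+n,0}\,N(k-N).
\]
This level is the corrected one from \cite{Ko2}, and it differs from the one printed in \cite{Ko1}. The computations in \cite[Section~4]{Ko1} never use the bracket of two elements $\one(m)$, so the correction does not affect them.

For $1\le i\le N$ put
\[
A_i=\tfrac12E_{i,i}^2+\sum_{s\ge1}E_{i,i}(s)E_{i,i}(-s)+\sum_{j<i}\sum_{s\ge0}E_{j,i}(s)E_{i,j}(-s)+\sum_{j>i}\sum_{s\ge1}E_{j,i}(s)E_{i,j}(-s).
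\]
These sums lie in the completion of $U_k(\agl)$ defined in \cite{Ko2} which acts on lowest weight modules.

\begin{thm}[{\cite{Gu,Ko2}; see \cite[Theorem~4.7 and Proposition~4.9]{Ko1}}]\label{thm:Guay}
There is an algebra homomorphism $\ev$ from $Y_k$ to this completion which is the identity on $U/(c-k)$ and satisfies
\[
\ev(\tilde h_{i,1})=(1+i\ve_2)h_i+\hbar(A_i-A_{i+1})\quad(1\le i\le N-1),\qquad\ev(b_0)=\ve_2\one+k+\tfrac\hbar2k^2 .
\]
\end{thm}

\begin{prop}\label{prop:ev}
We have $\ev(b_m)=\ve_2\one(m)$ for $m\ne0$.
\end{prop}

\begin{proof}
Write $h\in\h$ as $\sum_ih^iE_{i,i}$. Then $\ev(\tau(h))\equiv\hbar\sum_ih^iA_i$ modulo $\h$. For $j\ne i$ let $S_{j,i}$ be $\sgn(m)\sum x_\beta x_\gamma$, summed over the $(\beta,\gamma)\in\Pi_m$ for which $x_\beta$ has the form $E_{j,i}(s)$. The same cancellation as in Lemma~\ref{lem:tel} gives
\[
[h(m),A_i]=mk\,h^iE_{i,i}(m)+\sum_{j\ne i}(h^i-h^j)S_{j,i}.
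\]
Since $\sum_a\xi_a^i\xi_a^j=\delta_{ij}-1/N$, we obtain
\[
\sum_a[\xi_a(m),\ev(\tau(\xi_a))]=\hbar mk\,\frac{N-1}N\,\one(m)+\hbar\sum_{j\ne i}S_{j,i}.
\]
All real roots have $(\gamma,\gamma)=2$, so the last sum is cancelled by the quadratic term of \eqref{eq:b}. Hence $\ev(b_m)=(\hbar k/N)\one(m)=\ve_2\one(m)$.
\end{proof}

We recall what is needed about Kodera's elements $a_m\in Y_k$, which are defined for $\ve_2\ne0$ \cite[Lemma~4.12 and Theorem~4.18]{Ko1}. They satisfy $\ev(a_m)=\one(m)$, and $\ve_2a_0=b_0-k-\frac\hbar2k^2$. For $m>0$,
\begin{equation}\label{eq:a}
\ve_2a_m\equiv(-1)^{m-1}\sum_{i\in I}[x_i^+,T_{w(i,m)}(x_{i-1,1}^+)]\mod U/(c-k),
\end{equation}
where $T_{w(i,m)}$ is a product of the $T_j$ such that $(-1)^{m-1}T_{w(i,m)}(x_{i-1}^+)=x_i^-t^m$. Finally $a_{-m}=\omega(a_m)$, where $\omega$ is the anti-automorphism which exchanges $x_{i,r}^+$ and $x_{i,r}^-$ and fixes $h_{i,r}$.

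\begin{thm}\label{thm:ev}
Assume $\hbar k=N\ve_2$.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] If $\ve_2\ne0$, then $a_m=b_m/\ve_2$ in $Y_k$ for all $m\ne0$. The assignment $\one(m)\mapsto a_m$, together with the identity on $\asl$, defines an algebra embedding $\iota\colon U_k(\agl)\to Y_k$ such that $\ev\circ\,\iota$ is the identity.
\item[\rm(ii)] If $\ve_2=0$, then no $\one(m)$ with $m\ne0$ lies in the image of $\ev$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The $T_j$ preserve the filtration and act on $\s$ by the same formula. On real root vectors of $\s$ they commute with multiplication by $u$. For $m>0$, the right-hand side of \eqref{eq:a}, viewed in $Y$, therefore has symbol $\sum_i[x_i^+,x_i^-t^mu]=z_{1,m}$. Hence $\ve_2a_m-b_m\in U/(c-k)$. The map $\ev$ is injective on this subalgebra, and it kills $\ve_2a_m-b_m$ by Proposition~\ref{prop:ev}. So $\ve_2a_m=b_m$. The case $m<0$ follows since $\omega(b_m)=b_{-m}$ by \eqref{eq:b}.

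The assumption on $k$ gives $\ve_2(k-N)=-\ve_1k$, and hence $\kappa k=\ve_2^2N(k-N)$. By Theorem~\ref{thm:main}, the $a_m$ commute with $\asl$ and satisfy the same relations as the $\one(m)$. Thus $\iota$ is well defined, and $\ev\circ\,\iota$ is the identity on generators.

(ii) Here $\hbar=\ve_1\ne0$, so $k=0$. Take a lowest weight Fock module of the Heisenberg algebra, and let $\asl$ act on it by zero. All generators of $Y$ lie in the ideal generated by $\asl$, so the image of $\ev$ acts by scalars. The operators $\one(m)$ with $m\ne0$ do not.
\end{proof}

\appendix
\section{Degree zero part}\label{app}

We prove Proposition~\ref{prop:inj} by the standard construction of highest weight modules. Nothing from Sections~\ref{sec:D}--\ref{sec:ev} is used.

Call $\lambda\in\ah^*$ generic if the contravariant form on $M(\lambda)$ is nondegenerate. This holds outside a countable union of hyperplanes \cite{KK}.

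\begin{lem}\label{lem:Verma}
Every nonzero $X\in U$ acts nontrivially on $M(\lambda)$ for some generic $\lambda$.
\end{lem}

\begin{proof}
Write $X=\sum_pf_pe_p$, where the $e_p\in U(\hat{\mathfrak n}_+)$ are linearly independent weight vectors and $0\ne f_p\in U(\hat{\mathfrak n}_-)U(\ah)$. Suppose that the weight of $e_1$ has least height. Let $v_\lambda$ be the highest weight vector, and choose a generic $\lambda$ with $f_1v_\lambda\ne0$. By nondegeneracy there is a weight vector $w\in M(\lambda)$ with $e_pw=\delta_{p,1}v_\lambda$. Then $Xw=f_1v_\lambda\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inj}]
Let $\widetilde Y$ be the algebra defined by \eqref{Y1} and \eqref{Y2} alone. Let $A$ be the polynomial ring in the $h_{i,r}$, and let $F^\pm$ be the free algebra on the $x_{i,r}^\pm$. Extend $\lambda\in\ah^*$ to a character of $A$, and let $M=F^-v_\lambda$ be the free $F^-$-module of rank one.

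Let $A$ act on $v_\lambda$ by $\lambda$, and let $x_{i,r}^+$ kill $v_\lambda$. Extend these operators to $M$ using \eqref{eq:log} for $x^-_{j,s}$ and the relation $[x_{i,r}^+,x_{j,s}^-]=\delta_{ij}h_{i,r+s}$. The remaining relations of $\widetilde Y$ are $[\tilde h_{i,r},\tilde h_{j,s}]=0$ and \eqref{eq:log} for $x_{j,s}^+$. In each of them, the difference of the two sides kills $v_\lambda$ and commutes with $F^-$ by the Jacobi identity. Hence $M$ is a $\widetilde Y$-module.

For $i\ne j$ let $Y_{ij}$ be the algebra defined by the generators and relations with indices in $\{i,j\}$. Shifting the spectral parameter at the vertex $j$ removes $m_{ij}$. Since $\ell\ge2$, the algebra $Y_{ij}$ is thus a Yangian of finite type, or the enveloping algebra of the current algebra if $\hbar=0$. It has a triangular decomposition whose middle factor is the polynomial ring in the $h_{i,r},h_{j,r}$ \cite{Le2}. Let $K_{ij}^\pm$ be the kernel of the map from the free algebra on the $x_{i,r}^\pm,x_{j,r}^\pm$ to $Y_{ij}$. We claim that in $\widetilde Y$, for all $l\in I$,
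\begin{equation}\label{eq:K}
[\tilde h_{l,r},K_{ij}^\pm]\subset K_{ij}^\pm,\qquad[x_{l,r}^\mp,K_{ij}^\pm]\subset K_{ij}^\pm A=AK_{ij}^\pm .
\end{equation}

The first inclusion is clear for $l\in\{i,j\}$. For these $l$, the pairs $(P_{li}^r,P_{lj}^r)$ with $r\geq0$ span $\C[\sigma]^2$, because their leading terms are $\sigma^r((\alpha_l,\alpha_i),(\alpha_l,\alpha_j))$. Hence the first inclusion holds for every $l$.

The second inclusion is trivial for $l\notin\{i,j\}$. Otherwise, for $f\in K_{ij}^\pm$, use \eqref{Y1} and \eqref{eq:log} to write $[x_{l,r}^\mp,f]=\sum_pf_pg_p$. Here the $f_p$ are noncommutative polynomials in the $x_{i,s}^\pm,x_{j,s}^\pm$, and the $g_p$ are distinct monomials in the $h_{i,s},h_{j,s}$. This sum vanishes in $Y_{ij}$, so $f_p\in K_{ij}^\pm$ by the triangular decomposition. This proves \eqref{eq:K}.

By \eqref{eq:K} and induction on the length of words in $F^-$, we have $K_{ij}^+M=0$. Also by \eqref{eq:K}, $M'=\sum_{i\ne j}F^-K_{ij}^-M$ is a graded submodule, and it does not contain $v_\lambda$. The relations \eqref{Y3} and \eqref{Y4} lie in the spaces $K_{ij}^\pm$, so $M/M'$ is a $Y$-module. Its $U$-submodule generated by $v_\lambda$ is a nonzero graded quotient of $M(\lambda)$, hence equals $M(\lambda)$ for generic $\lambda$. The kernel of $U\to Y$ therefore kills all generic Verma modules. It is zero by Lemma~\ref{lem:Verma}.
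\end{proof}

\end{document}
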